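\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\worst}{\pi_{\mathrm{worst}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of Optimal Secure State Estimation
under Sensor Attacks and Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study state estimation for a linear system with Gaussian noise when an
adversary controls $k$ of its $p$ sensors. The main theorem of Mishra, Shoukry,
Karamchandani, Diggavi and Tabuada states that the optimal worst-case error is
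attained by running a Kalman filter on each set of $p-k$ sensors and keeping
one that passes a residue test. We give a short proof, which expands one square
and applies Markov's inequality once. The statement needs a correction: its
test is one-sided, and we show that it can be defeated when the sets are
examined in a fixed order. Our proof covers two repairs, both with the original
hypotheses and thresholds. One keeps the test and specifies the order; the
other allows any order and makes the test two-sided. With the first, the
estimator also performs as well as a Kalman filter that is told which sensors
are attacked.
\end{abstract}

\section{Introduction}
A cyber-physical system acts on its estimate of the state, and that estimate
comes from sensors which an attacker may have taken over. It is therefore
important to know how much accuracy can be guaranteed when at most $k$ sensors,
of unknown identity, report arbitrary values.

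The answer depends on the noise model. Without noise, exact recovery is
possible precisely when the system remains observable after the removal of any
$2k$ sensors \cite{FTD,ST}. For bounded noise, error bounds are given in
\cite{SMT,PLP}. For Gaussian noise, \cite{RMCJ} finds optimal large deviation
rates for a static state. The dynamic Gaussian problem, which is our subject,
was treated by Mishra \emph{et al.} in \cite{M} and in the preliminary version
\cite{ISIT}. Their main result \cite[Theorem~3]{M} is that a search over Kalman
filters attains the attack-free error of the worst set of $p-k$ sensors. We
know of no proofs other than those in these two papers.

The difficulty is a cross term between the noise and the estimation error,
which the adversary can influence. Both papers split the time window into
interleaved groups, compute the mean and variance of the cross term, and apply
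Chebyshev's inequality. This requires an a priori bound on the second moment of
the error. In \cite[Appendix~A]{M} that bound is obtained by taking
expectations in an inequality which is known only on the event that the test is
passed. The next example shows how the whole computation can be avoided.

\begin{example}
Let the state be scalar, and let an attack-free sensor report $x(t)+v(t)$, with
$v$ standard Gaussian white noise. Let $e(t)$ be the error of any estimate
formed before time $t$. Writing $\avg{\cdot}$ for an average over $N$ steps,
the residue at this sensor has power
$\avg{(e+v)^2}=\avg{e^2}+2\avg{ev}+\avg{v^2}$. We do not need $\avg{ev}$ to be
small. It suffices that $-2\avg{ev}\le\gamma\avg{e^2}+\gamma$ for a small
$\gamma>0$, because the term $\gamma\avg{e^2}$ can be absorbed. This inequality
fails with probability at most $e^{-\gamma^2N/2}$, however large the error is
(Lemma~\ref{lem:cross}). The observed power of the residue thus certifies an
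upper bound on $\avg{e^2}$.
\end{example}

In this paper we derive such a certificate for a general system and deduce the
theorem from it. The filter bank and the block residue are those of \cite{M}.
Multiplying the residue by a left inverse of the observability matrix is an
idea from \cite{ISIT}. Lemma~\ref{lem:cross} is the standard exponential
martingale bound, in the ``offset'' form used for least squares regression in
\cite{LRS,ZSM}. Martingale arguments were also used in \cite{SK} to limit the
distortion caused by sensors that pass variance tests in a watermarked system.
Our contribution is the resulting short proof, together with the following
correction and strengthening.

The search in \cite{M} does not specify the order in which subsets are
examined, and its guarantee is false for every order fixed in advance
(Proposition~\ref{prop:counter}). The unqualified statement therefore cannot be
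proved. We prove it for the original test with a suitable data-dependent order,
and for a two-sided test with any order. In the first case the worst-case
benchmark improves to the error of the sensors that are actually attack-free.

The paper is organized as follows. Section~\ref{sec:setup} gives the setup.
Section~\ref{sec:cert} proves the certificate, and Section~\ref{sec:main}
proves the theorem. Section~\ref{sec:counter} contains the counterexample,
which the proof does not use. The Appendix treats the filtering version.

\section{Setup}\label{sec:setup}
\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector or the size of a set, and
$\|\cdot\|$ for the spectral norm. The time window is
$G=\{t_1,\dots,t_1+N-1\}$, and $\avg{f}=\frac1N\sum_{t\in G}f(t)$.

A statement depending on $N$ holds \emph{with high probability} (w.h.p.) if for
every $\delta>0$ there is an $N_0$, independent of the adversary and of $t_1$,
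such that with probability at least $1-\delta$ the statement holds for all
$N\ge N_0$. Finitely many such statements hold simultaneously w.h.p.

\subsection{System model}
The state $x(t)\in\R^n$ and the output $y(t)\in\R^p$ satisfy
\begin{equation}\label{eq:sys}
\begin{aligned}
x(t+1)&=Ax(t)+w(t),\\
y(t)&=Cx(t)+v(t)+a(t).
\end{aligned}
\end{equation}
The noises $w(t)\sim\mathcal N(0,\sigma_w^2I)$ and
$v(t)\sim\mathcal N(0,\sigma_v^2I)$ are independent and i.i.d.\ in time, with
$\sigma_w,\sigma_v>0$. A known input can be subtracted and is omitted. For a
set $s$ of sensors, $C_s$, $y_s$ and $v_s$ denote the corresponding rows.

\begin{assumption}\label{as:sparse}
The attack $a(t)$ is supported on a fixed, unknown set $\kappa$ of $k$ sensors.
\end{assumption}

Let $h$ be the set of the other $p-k$ sensors, and let
$\nu(t)=(w(t)/\sigma_w,\,v_h(t)/\sigma_v)$, a standard Gaussian vector. Let
$\F_t$ be the $\sigma$-field generated by the initial conditions of the plant
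and the filters and by $\nu(\tau),y(\tau)$ for $\tau<t$.

\begin{assumption}\label{as:causal}
For every $t$, $\nu(t)$ is independent of $\F_t$.
\end{assumption}

This is the causality condition of \cite[Assumptions~4 and~5]{M}, in the joint
form used in \cite[Appendix~A]{M}. When choosing $a(t)$, the adversary may know
the model and all noise up to and including time $t$. No moment bound,
stationarity or computational limit is imposed on it.

\subsection{Secure state estimation problem}
For a set $s$ with $(A,C_s)$ observable, the steady state Kalman predictor is
\[
\hat x_s(t+1)=A\hat x_s(t)+L_s\big(y_s(t)-C_s\hat x_s(t)\big),
\]
and $A-L_sC_s$ is stable \cite{KSH}. Its error $e_s(t)=x(t)-\hat x_s(t)$ is
$\F_t$-measurable. As in \cite{M}, each filter is initialized in steady state:
if $s$ is attack-free, $e_s$ is stationary with mean zero and a known
covariance $P_s$. The goal is an estimate whose average squared error over $G$
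asymptotically does not exceed
\[
\worst=\max_{|s|=p-k}\tr P_s .
\]
This benchmark is optimal in the worst case, since the adversary can replace
the outputs of any $k$ sensors by zero \cite[Theorem~1]{M}.

\section{Sparse Observability and an Error Certificate}\label{sec:cert}
\subsection{Sparse observability}
The system is \emph{$2k$-sparse observable} \cite{ST} if $p>2k$ and $(A,C_g)$
is observable for every set $g$ of $p-2k$ sensors. Let $\Ob_s$ stack the rows
$C_iA^j$ for $i\in s$ and $0\le j<n$, and put
\[
\lambda_s=\min_{g\subseteq s,\ |g|=|s|-k}\lambda_{\min}(\Ob_g^T\Ob_g).
\]
For a $2k$-sparse observable system, $\lambda_s>0$ whenever $|s|\ge p-k$.

\subsection{Block residue}
Let $\bar y_s(t)$ stack the outputs $y_i(t+j)$ in the same order. If $s$ is
attack-free, then $\bar y_s(t)=\Ob_sx(t)+z_s(t)$, where $z_s(t)$ has entries
\[
v_i(t+j)+\sum_{l=0}^{j-1}C_iA^{j-1-l}w(t+l).
\]
Let $M_s$ be the covariance of $z_s(t)$. The block residue and the test
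statistic of \cite{M} are
\begin{align}
r_s(t)&=\bar y_s(t)-\Ob_s\hat x_s(t),\nonumber\\
R_s&=\avg{r_sr_s^T}-\big(\Ob_sP_s\Ob_s^T+M_s\big).\label{eq:R}
\end{align}
The subtracted matrix is the attack-free covariance of $r_s(t)$. Our
certificate is the number
\begin{equation}\label{eq:U}
U_s=\tr P_s+\frac{n}{\lambda_s}\|R_s\|,
\end{equation}
which can be computed from the data.

\subsection{Performance guarantees}
We use the following law of large numbers (LLN). Let $q(t)$ be the state of a
stable linear system driven by zero mean i.i.d.\ Gaussian noise $\omega(t)$,
and let $u(t)$ be a fixed linear function of
$q(t),\omega(t),\dots,\omega(t+n-1)$. Then $\avg{uu^T}$ converges almost surely
to the stationary covariance of $u$. This is Birkhoff's ergodic theorem
\cite[Ch.~6]{D}: the stationary solution is a function of an i.i.d.\ sequence,
and every other solution approaches it geometrically. In the proof of the
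theorem we apply the LLN only to finitely many processes whose laws depend
neither on the attack signal nor on $t_1$, so it yields statements that hold
w.h.p.

\begin{lemma}\label{lem:cross}
Let $f(t)$ be $\F_t$-measurable vectors, and let $j\ge0$ and $\theta>0$. Then
\[
\Prob\Big(\frac1N\sum_{t\in G}f(t)^T\nu(t+j)>\theta\avg{|f|^2}+\theta\Big)
\le e^{-2\theta^2N}.
\]
Since the bound is summable in $N$, the opposite inequality holds w.h.p.
\end{lemma}
\begin{proof}
Put $Z_t=\exp\big(2\theta f(t)^T\nu(t+j)-2\theta^2|f(t)|^2\big)$. Both $f(t)$
and the $Z_\tau$ with $\tau<t$ are $\F_{t+j}$-measurable, and $\nu(t+j)$ is
standard Gaussian given $\F_{t+j}$. Hence $\E(Z_t\mid\F_{t+j})=1$ and
$\E\prod_{t\in G}Z_t=1$. The event in question is
$\prod_{t\in G}Z_t>e^{2\theta^2N}$, so Markov's inequality applies.
\end{proof}

\begin{lemma}[\textbf{Certificate}]\label{lem:cert}
Let Assumptions~\ref{as:sparse} and~\ref{as:causal} hold, and let $s$ satisfy
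$|s|>k$ and $\lambda_s>0$. For every $\gamma\in(0,1)$, w.h.p.
\[
(1-\gamma)\avg{|e_s|^2}\le U_s+\gamma .
\]
\end{lemma}
\begin{proof}
Choose a set $g\subseteq s$ of $|s|-k$ attack-free sensors, and let
$T=(\Ob_g^T\Ob_g)^{-1}\Ob_g^T$. Then $T\Ob_g=I$ and
$\tr(TT^T)=\tr(\Ob_g^T\Ob_g)^{-1}\le n/\lambda_s$. The entries of $r_s$ that
belong to $g$ form the vector $\Ob_ge_s+z_g$, which $T$ maps to $e_s+\xi$,
where
\[
\xi(t)=Tz_g(t)=\sum_{j=0}^{n-1}H_j\nu(t+j)
\]
for some constant matrices $H_j$. Put
$\sigma^2=\E|\xi(t)|^2=\tr(TM_gT^T)=\sum_j\tr(H_jH_j^T)$.

Let $R'$ be the principal submatrix of $R_s$ that belongs to $g$. By
\eqref{eq:R},
\[
\avg{|e_s+\xi|^2}-\tr P_s-\sigma^2=\tr(TR'T^T)\le\frac{n}{\lambda_s}\|R_s\|.
\]
Expanding the square gives
\begin{equation}\label{eq:square}
\avg{|e_s|^2}\le U_s+\big(\sigma^2-\avg{|\xi|^2}\big)-2\avg{e_s^T\xi}.
\end{equation}
Let $\theta=\gamma/(4\sigma^2+n+1)$. By the LLN, the bracket is at most
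$\theta$ w.h.p. Applying Lemma~\ref{lem:cross} to $f=-2H_j^Te_s$ and summing
over $0\le j<n$, we have w.h.p.
\begin{equation}\label{eq:crossbound}
-2\avg{e_s^T\xi}\le4\theta\sigma^2\avg{|e_s|^2}+n\theta .
\end{equation}
Substitute both bounds in \eqref{eq:square}, and use
$4\theta\sigma^2\le\gamma$ and $(n+1)\theta\le\gamma$.
\end{proof}

\section{Secure State Estimation}\label{sec:main}
\subsection{Algorithm}
Fix $\epsilon>0$. For each $s$, choose a threshold in the range prescribed by
\cite[Algorithm~1]{M}:
\begin{equation}\label{eq:eta}
0<\eta_s\le\frac{\lambda_s\,\epsilon}{3n(|s|-k)} .
\end{equation}
The residue test of \cite{M} accepts $s$ when
\begin{equation}\label{eq:onesided}
\text{every entry of $R_s$ is at most $\eta_s$}.
\end{equation}
It is meant to check that $R_s$ is close to zero. A two-sided test that does so
is
\begin{equation}\label{eq:twosided}
\|R_s\|\le\eta_s .
\end{equation}
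Algorithm~\ref{alg:search} is the exhaustive search of
\cite[Algorithm~2]{M}. We analyze it under either of two rules.
\begin{itemize}
\item[(A)] Use the original test \eqref{eq:onesided}, and examine the sets in
increasing order of $U_s$.
\item[(B)] Use the test \eqref{eq:twosided}, and examine the sets in any order,
which may depend on the data.
\end{itemize}
Rule (A) is an instance of the algorithm as printed in \cite{M}, since it only
supplies the order left open there.

\begin{algorithm}[t]
\caption{\textsc{Exhaustive Search}}\label{alg:search}
\begin{algorithmic}[1]
\STATE For each set $s$ of $p-k$ sensors, run the Kalman predictor and compute
$R_s$.
\STATE Examine the sets in turn, and let $s^*$ be the first that passes the
test.
\STATE \textbf{return} $\hat x_{s^*}(t)$ for $t\in G$.
\end{algorithmic}
\end{algorithm}

\subsection{Main result}
\begin{theorem}\label{thm:main}
Let the system \eqref{eq:sys} be $2k$-sparse observable, and let
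Assumptions~\ref{as:sparse} and~\ref{as:causal} hold. Run
Algorithm~\ref{alg:search} under rule (A) or rule (B). For every $\delta>0$
there is an $N_0$, independent of the adversary and of $t_1$, such that with
probability at least $1-\delta$, for all $N\ge N_0$, the search finds a set
$s^*$ and
\begin{equation}\label{eq:main}
\tr\avg{e_{s^*}e_{s^*}^T}=\avg{|e_{s^*}|^2}\le\worst+\epsilon .
\end{equation}
Under rule (A), $\worst$ can be replaced by $\tr P_h$, and almost surely
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}\avg{|e_{s^*}|^2}\le\tr P_h\le\worst .
\end{equation}
\end{theorem}
\begin{proof}
The set $h$ is attack-free, so $R_h\to0$ by the LLN. Thus w.h.p.\ $h$ passes
both tests and $U_h\le\tr P_h+\epsilon/3$. In particular, the search finds a
set $s^*$.

Under rule (A), $U_{s^*}\le U_h$. Under rule (B), \eqref{eq:eta} and
\eqref{eq:twosided} give $U_{s^*}\le\tr P_{s^*}+\epsilon/3$. In both cases
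$U_{s^*}\le\pi+\epsilon/3$, with $\pi=\tr P_h$ for (A) and $\pi=\worst$ for
(B).

Take $\gamma=2\epsilon/(3(1+\pi+\epsilon))$. The conclusion of
Lemma~\ref{lem:cert} holds w.h.p.\ for all the finitely many sets at once, and
hence for $s^*$. Therefore
\[
\avg{|e_{s^*}|^2}\le\frac{\pi+\epsilon/3+\gamma}{1-\gamma}=\pi+\epsilon .
\]
For rule (A) we used only $\eta_h>0$ about the thresholds. So we may keep them
fixed and let $\epsilon$ and $\delta$ tend to zero, which gives
\eqref{eq:limsup}.
\end{proof}

One may prefer to repair \eqref{eq:onesided} by taking absolute values of the
entries. Since $\|R_s\|\le n|s|\max_{i,j}|(R_s)_{ij}|$, the proof for rule (B)
applies to that test unchanged, provided that
$0<\eta_s\le\lambda_s\epsilon/(3n^2|s|)$.

\section{Why a Correction Is Needed}\label{sec:counter}
The last step in the proof of \cite[Lemma~1]{M} uses the inequality
$\lambda_{\min}(\Ob_g^T\Ob_g)\tr D\le\tr(D\Ob_g^T\Ob_g)$, with
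$D=\avg{e_se_s^T}-P_s$. This is valid for positive semidefinite $D$, but an
adversary can make $D$ indefinite.

\begin{proposition}\label{prop:counter}
There is a $2$-sparse observable system with $n=2$, $p=3$ and $k=1$ that has
the following property. For every order fixed in advance, there is an attack
satisfying Assumptions~\ref{as:sparse} and~\ref{as:causal} such that, for any
positive thresholds, Algorithm~\ref{alg:search} with the test
\eqref{eq:onesided} has $\avg{|e_{s^*}|^2}\to\worst+\frac18$ almost surely.
\end{proposition}
\begin{proof}
Take $\sigma_w^2=1$, $\sigma_v^2=5/2$ and, for $i=1,2,3$,
\[
A=\begin{bmatrix}0&1\\0&0\end{bmatrix},\quad
C_i=\begin{bmatrix}1&1\end{bmatrix},\quad
\Ob_i=\begin{bmatrix}1&1\\0&1\end{bmatrix}.
\]
Each sensor alone is observable. For any pair $s$, substitution in the Riccati
equation shows that its stabilizing solution and gain are
\[
P_s=\begin{bmatrix}7/4&0\\0&1\end{bmatrix},\qquad
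L_s=\frac18\begin{bmatrix}1&1\\0&0\end{bmatrix}.
\]
So $\worst=11/4$. By symmetry, suppose that $s=\{1,2\}$ is examined first. The
adversary attacks sensor~$2$ with
\[
a_2(t)=b(t)-v_2(t),\qquad b(t)=\tfrac12\big(w_2(t)-w_1(t)\big).
\]
This uses only noise from time $t$, as both Assumption~\ref{as:causal} and
\cite[Assumptions~4 and~5]{M} allow. The two components of $e_s$ satisfy
\begin{align*}
e^{(1)}(t+1)&=-\tfrac14e^{(1)}(t)+\tfrac34e^{(2)}(t)\\
&\quad+\tfrac{17}{16}w_1(t)-\tfrac1{16}w_2(t)-\tfrac18v_1(t),\\
e^{(2)}(t+1)&=w_2(t).
\end{align*}
Their stationary covariance $Q$ has $Q_{22}=1$, $Q_{12}=-\frac1{16}$ and
\[
Q_{11}=\tfrac1{16}Q_{11}-\tfrac38Q_{12}+\tfrac9{16}+\tfrac{290}{256}
+\tfrac5{128},
\]
so $Q_{11}=15/8$. By the LLN, $\avg{|e_s|^2}\to\tr Q=\worst+\frac18$. On the
other hand,
\[
W:=\Ob_1(Q-P_s)\Ob_1^T=\begin{bmatrix}0&-1/16\\-1/16&0\end{bmatrix}.
\]
The residue is $\Ob_se_s(t)$ plus the vector $z_s(t)$ with $b$ in place of
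$v_2$, and these two terms are independent. Like $v_2$, the sequence $b$ is
white and uncorrelated with $v_1$ and with $C_iw=w_1+w_2$. Its variance is
$1/2$ instead of $5/2$. Hence, by the LLN,
\[
R_s\to\begin{bmatrix}W&W\\W&W-2I\end{bmatrix}\quad\text{almost surely}.
\]
No entry of this limit is positive. So $s$ passes \eqref{eq:onesided} for all
large $N$, and $s^*=s$.
\end{proof}

\appendix[The Filtering Version]
Suppose that $\hat x_s(t)$ also uses $y_s(t)$, and let $F_s$ be its attack-free
error covariance. Following \cite[Appendix~C]{M}, strengthen causality by
requiring Assumption~\ref{as:causal} to hold when $y_\kappa(t)$ is added to the
generators of $\F_t$. Let $R_s$ again be $\avg{r_sr_s^T}$ minus its attack-free
mean, and replace $P_s$ by $F_s$ in the definitions of $U_s$ and $\worst$. Then
Theorem~\ref{thm:main} holds with $F_h$ in place of $P_h$.

Only Lemma~\ref{lem:cert} needs checking. Write $e_s(t)=\tilde e(t)+\beta(t)$,
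where $\tilde e(t)$ is $\F_t$-measurable and $\beta(t)$, a fixed linear
function of $\nu(t)$, is the contribution of $v_{s\cap h}(t)$. Put
$\phi=|\xi|^2+2\beta^T\xi$. Without attacks,
$\E|e_s+\xi|^2=\tr F_s+\E\phi$, so \eqref{eq:square} becomes
\[
\avg{|e_s|^2}\le U_s+\big(\E\phi-\avg{\phi}\big)-2\avg{\tilde e^T\xi}.
\]
The bracket tends to zero by the LLN, and \eqref{eq:crossbound} holds w.h.p.\
with $\tilde e$ in place of $e_s$, for any $\theta>0$. Finally, w.h.p.\
$\avg{|\tilde e|^2}\le2\avg{|e_s|^2}+2\E|\beta|^2+1$. Taking $\theta$ small
enough gives the lemma.

\end{document}
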